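\documentclass[a4paper,10pt]{llncs}
\usepackage{amsmath,amssymb}

\newenvironment{myproof}{\begin{proof}}{\qed\end{proof}}
\newtheorem{result}{Result}

\newcommand{\aut}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\src}{\mathit{src}}
\newcommand{\trg}{\mathit{trg}}
\newcommand{\last}{\mathit{last}}
\newcommand{\trace}{\mathit{trace}}
\newcommand{\lift}[1]{\mathrel{\mathcal{L}(#1)}}
\newcommand{\weak}[1]{\stackrel{#1}{\Longrightarrow}}

\title{Deciding Probabilistic Automata Weak Bisimulation:\\ A Short Proof via Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hermanns and Turrini showed that weak probabilistic bisimilarity of finite probabilistic automata is decidable in polynomial time. We give a short proof of their theorem based on potentials, that is, functions whose expected value no transition can increase. Potentials yield both the description of weak transitions by a linear program and the correctness of partition refinement. Beyond elementary probability, the proof imports only Farkas' lemma and the polynomial solvability of linear programs. It also covers allowed transitions, hyper-transitions, and equivalence matching.
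\end{abstract}

\section{Introduction}

\emph{Probabilistic automata} (PA)~\cite{Seg95} model concurrent systems in which choice and chance both occur. A state may enable several transitions, and each transition carries an action and leads to a probability distribution over states.

\emph{Weak probabilistic bisimulation} compares such automata while disregarding their internal computation. A transition of one state may be answered by a whole randomized strategy of the other, provided that the strategy terminates almost surely, shows the same visible behavior, and ends in an equivalent distribution. These answers, called weak combined transitions, may depend on the entire history and need not have bounded length. This is what makes the relation difficult to decide.

Cattani and Segala~\cite{CS02} gave an exponential decision algorithm based on partition refinement~\cite{KS90}. Hermanns and Turrini~\cite{HT12} made it polynomial by expressing the existence of an answer as a Linear Programming (LP) problem; their method is developed further in~\cite{HHT13,TH15,FHHT16}. Its correctness rests on three facts.
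\begin{enumerate}
\item Every answer yields a solution of the LP problem. In~\cite{HT12} a flow is built from expected numbers of visits, and the constraints are verified case by case. These expectations can be infinite (see Example~1), so this route also needs an argument for finiteness.
\item Every solution yields an answer. In~\cite{HT12} this takes two inductions over execution fragments and an analysis of cycles.
\item Refinement never separates bisimilar states. This is not immediate, because classes are split according to weak transitions, whereas a bisimulation only promises answers to single transitions. Here \cite{HT12} relies on the procedure of~\cite{CS02}.
\end{enumerate}

The first two facts can also be derived from the work of Etessami, Kwiatkowska, Vardi, and Yannakakis on multi-objective reachability in Markov decision processes~\cite[Theorem~3.2]{EKVY08}. They deal with infinite expectations by preprocessing the model and proving that memoryless strategies suffice, which they obtain from the convexity of the set that such strategies achieve. Baier, Chau, and Kl\"uppelholz~\cite{BCK24}, extending~\cite{FJB20}, apply Farkas' lemma to that theorem to produce certificates.

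In this paper we start from the dual side instead, with functions that we call \emph{potentials}. A weak transition cannot increase the expected value of a potential, and by Farkas' lemma this observation already is the first fact. The third fact holds because a potential remains a potential when it is minimized over the classes of a bisimulation. The second follows from a single matrix inequality. Thus we never extract a flow from a scheduler, never normalize or compose schedulers, and never preprocess the automaton or examine its cycles.

Several ingredients are classical. Potentials are essentially the excessive functions of gambling theory~\cite{DS65}, and Rost~\cite{Ros71} used such functions to describe the distributions at which a Markov chain can be stopped. Our LP problem is the usual system of flow equations. The scheduler that we read off a solution and the bound on its expected visits are standard for these equations~\cite{Kal83,Alt99}. The two-layer network and the allowed transitions come from~\cite{HT12}, and real-valued functions were used to characterize \emph{strong} probabilistic bisimilarity by Mio~\cite{Mio14}. Our contribution is the proof that results from letting potentials carry both the first and the third fact. We are not aware of an earlier use of the minimization argument for weak bisimulation.

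\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:lp} relates weak transitions, potentials, and the LP problem. Section~\ref{sec:decision} gives the decision procedure and the main theorem, and Section~\ref{sec:conclusion} concludes. The appendixes contain in full the proofs that are outlined in the text.

\section{Mathematical Preliminaries}
\label{sec:prelim}

For a finite set $X$, let $\Disc(X)$ be the set of probability distributions on $X$, viewed as row vectors, and let $\delta_x$ be the distribution concentrated on $x$. For $\nu,h\in\mathbb{R}^X$ we write $\nu\cdot h=\sum_x\nu(x)h(x)$. If $\R$ is an equivalence relation on $X$, then $[x]_\R$ is the class of $x$, and $\nu\lift{\R}\nu'$ means that $\nu(\C)=\nu'(\C)$ for every class $\C\in X/\R$.

A PA is a tuple $\aut=(S,\bar s,\Sigma,D)$ with a finite set of states $S$, a start state $\bar s$, a set of actions $\Sigma$, and a finite set of transitions $D\subseteq S\times\Sigma\times\Disc(S)$. Each action is either external or internal, and $\tau$ denotes an internal one. We let $\hat a$ be the one-letter word $a$ if $a$ is external, and the empty word $\eps$ otherwise.

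An \emph{execution fragment} is a path $\alpha=s_0a_1s_1a_2s_2\dots$ of the automaton. Its word of external actions is $\trace(\alpha)$ and, if it is finite, its final state is $\last(\alpha)$. A \emph{scheduler} $\sigma$ maps each finite fragment $\alpha$ to a sub-probability distribution on the transitions leaving $\last(\alpha)$, the missing mass being the probability of stopping. It is \emph{determinate} if $\sigma(\alpha)$ depends only on $\last(\alpha)$ and $\trace(\alpha)$. The \emph{run} of $\sigma$ from $s$ is the random fragment obtained by starting with $\alpha=s$ and repeatedly drawing from $\sigma(\alpha)$: either we stop, or we obtain a transition $(\last(\alpha),b,\nu)$, draw $u$ from $\nu$, and continue with $\alpha bu$.

There is a \emph{weak combined transition} $s\weak{a}\mu$ if the run of some scheduler from $s$ is almost surely finite with trace $\hat a$, and its final state has distribution $\mu$. For $\rho\in\Disc(S)$, there is a \emph{hyper-transition} $\rho\weak{a}\mu$ if $\mu=\sum_s\rho(s)\mu_s$, where $s$ ranges over the support of $\rho$ and $s\weak{a}\mu_s$.

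\medskip
\noindent\textit{Example 1.}
Take states $s,p,q$ and the transitions $\tr_0=(s,\tau,\delta_s)$ and $\tr_1=(s,\tau,\frac12\delta_s+\frac14\delta_p+\frac14\delta_q)$. Consider the scheduler that stops in $p$ and $q$ and that, when still in $s$ after $n$ steps, chooses $\tr_1$ with probability $2/(n+2)$ and $\tr_0$ otherwise. Its run from $s$ is still in $s$ after $n$ steps with probability $1/(n+1)$. It therefore induces $s\weak{\tau}\frac12\delta_p+\frac12\delta_q$, although the expected number of visits to $s$ is infinite.

\begin{definition}
An equivalence relation $\B$ on the states of a PA is a \emph{weak probabilistic bisimulation} if, whenever $s\mathrel{\B}t$ and $(s,a,\mu)\in D$, there is $t\weak{a}\mu'$ with $\mu\lift{\B}\mu'$. We write $\aut_1\approx\aut_2$ if some weak probabilistic bisimulation on the disjoint union of $\aut_1$ and $\aut_2$ relates their start states.
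\end{definition}

We use two standard results, both found in~\cite[Chapters~7 and~13]{Sch86}.
\begin{description}
\item[Farkas' lemma.] A vector $d\in\mathbb{R}^X$ is a non-negative linear combination of $c_1,\dots,c_k\in\mathbb{R}^X$ if and only if $d\cdot h\le0$ for every $h\in\mathbb{R}^X$ such that $c_i\cdot h\le0$ for all $i$.
\item[Khachiyan's theorem.] Whether a system of linear equations and non-strict inequalities with rational coefficients has a real solution is decidable in time polynomial in its binary length.
\end{description}
In statements about running time, the input probabilities are rationals written in binary, and ``polynomial in $N$'' includes a polynomial dependence on their length. The same convention is implicit in~\cite{HT12}, which also calls a general LP solver.

\section{Weak Transitions, Potentials, and Linear Programming}
\label{sec:lp}

Throughout this section we fix a PA, an action $a$, and an equivalence relation $\R$ on $S$.

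\subsection{Allowed Transitions}

Following~\cite{HT12}, we also fix a set $A\subseteq D$ of \emph{allowed} transitions, and write $\weak{a}_A$ for weak combined transitions and hyper-transitions whose schedulers choose only from $A$. The decision procedure needs just $A=D$, but the general case has the same proof.

\begin{definition}
A state $t$ \emph{matches $(a,\mu)$ modulo $\R$} if $t\weak{a}_A\mu'$ for some $\mu'$ with $\mu\lift{\R}\mu'$.
\end{definition}

\subsection{The LP Problem and Its Potentials}

The following network records the current state, the trace produced so far, and finally the class in which the run stops. Let $W=\{\eps,\hat a\}$, which is a singleton if $a$ is internal.

\begin{definition}[Network]
The set of \emph{vertices} is $V=(S\times W)\uplus S/\R$. For $\nu\in\Disc(S)$ and $w\in W$, let $\nu^w\in\Disc(V)$ give mass $\nu(s)$ to each pair $(s,w)$, and let $\nu^\R\in\Disc(V)$ give mass $\nu(\C)$ to each class $\C$. A \emph{move} $m$ has a source $\src(m)\in V$ and a target $\trg(m)\in\Disc(V)$. There are two kinds of moves:
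\begin{itemize}
\item for each $(s,b,\nu)\in A$ and each $w\in W$ with $w\hat b\in W$, a \emph{transition move} from $(s,w)$ to $\nu^{w\hat b}$;
\item for each $s\in S$, a \emph{stop move} from $(s,\hat a)$ to $\delta_{[s]_\R}$.
\end{itemize}
\end{definition}

\begin{definition}[LP problem and potentials]
For $t\in S$ and $\mu\in\Disc(S)$, the problem $\LP(t,a,\mu,A,\R)$ asks for numbers $x_m\ge0$, one for each move, such that
\begin{equation}
\label{eq:flow}
\delta_{(t,\eps)}+\sum_m x_m\,\trg(m)\;=\;\mu^\R+\sum_m x_m\,\delta_{\src(m)}.
\end{equation}
A \emph{potential} is a function $h\colon V\to\mathbb{R}$ such that $h(\src(m))\ge\trg(m)\cdot h$ for every move~$m$.
\end{definition}

Equation~\eqref{eq:flow} says that inflow equals outflow at every vertex. It is the LP problem of~\cite{HT12} with the redundant variables eliminated. Indeed, let $x_m$ be the flow on the arc by which $m$ leaves its source in their network. Their balancing, source, and sink constraints then fix the flow on all other arcs, and their remaining conservation constraints are the coordinates of~\eqref{eq:flow}. Their objective function is bounded above by $0$, so an optimal solution exists whenever a feasible one does.

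\subsection{Complexity of the LP Problem}

System~\eqref{eq:flow} has at most $2|A|+|S|$ variables and at most $3|S|$ equations, and its coefficients are read off the automaton and the sums $\mu(\C)$. Khachiyan's theorem gives the following.

\begin{theorem}
\label{thm:size}
The problem $\LP(t,a,\mu,A,\R)$ can be constructed and decided in time polynomial in $N=\max\{|S|,|A|\}$.
\end{theorem}

\subsection{Equivalence of Weak Transitions, Potentials, and LP Solutions}

The equivalence of (i) and (iii) below is Theorem~2 of the arXiv version of~\cite{HT12}. Inserting (ii) between them is what shortens the proof.

\begin{theorem}
\label{thm:equiv}
For $t\in S$ and $\mu\in\Disc(S)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $t$ matches $(a,\mu)$ modulo $\R$;
\item[(ii)] $h(t,\eps)\ge\mu^\R\cdot h$ for every potential $h$;
\item[(iii)] $\LP(t,a,\mu,A,\R)$ has a solution.
\end{enumerate}
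If they hold, then (i) is witnessed by a determinate scheduler.
\end{theorem}
\begin{myproof}[outline]
The expected value of a potential does not increase along a run, so (i) implies (ii). Farkas' lemma turns (ii) into (iii). Given a solution, the scheduler that chooses moves in proportion to the $x_m$ witnesses (i). The complete proof is in Appendix~\ref{app:lp}.
\end{myproof}

\noindent\textit{Example 1 (cont.).}
Let $a=\tau$ and $A=D$, and let $\R$ be the identity. For $t=s$ and $\mu=\frac12\delta_p+\frac12\delta_q$, a solution gives value $2$ to the move of $\tr_1$, value $\frac12$ to the stop moves of $p$ and $q$, and $0$ to the rest. On the other hand, $s$ does not match $(\tau,\delta_p)$: the function with values $0$, $1$, $-1$ on the vertices of $s$, $p$, $q$, respectively, is a potential that violates~(ii).

\medskip
The same proof applies when the run starts from a distribution.

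\begin{corollary}
\label{cor:hyper}
Let $\rho,\mu\in\Disc(S)$. There is $\rho\weak{a}_A\mu'$ with $\mu\lift{\R}\mu'$ if and only if \eqref{eq:flow}, with $\rho^\eps$ in place of $\delta_{(t,\eps)}$, has a non-negative solution.
\end{corollary}

\subsection{Equivalence Matching}

Equation~\eqref{eq:flow} is linear in $\mu$ as well, so $\mu$ may be left unknown. Take two instances of the system in Corollary~\ref{cor:hyper}, with separate variables $x_m$ and with shared variables $\mu(s)\ge0$ that sum to $1$. Deciding the combined system gives another result of~\cite{HT12}.

\begin{proposition}
Given $\R$ and, for $i=1,2$, a distribution $\rho_i$, an action $a_i$, and a set $A_i\subseteq D$, one can decide in polynomial time whether there are hyper-transitions $\rho_i\weak{a_i}_{A_i}\mu_i$ with $\mu_1\lift{\R}\mu_2$.
\end{proposition}

\section{Decision Procedure}
\label{sec:decision}

Let $S$ and $D$ now be the states and transitions of the disjoint union of $\aut_1$ and $\aut_2$, and let $A=D$. As in~\cite{CS02,HT12}, we refine a partition until it is stable.

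\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\textsc{Quotient}$(\aut_1,\aut_2)$
\begin{enumerate}
\item Set $\R=S\times S$.
\item For each $\tr=(s,a,\mu)\in D$, compute\\
$M_\tr=\{t\in S\mid\LP(t,a,\mu,D,\R)\text{ has a solution}\}$.
\item Remove from $\R$ every pair of states that some $M_\tr$ separates.
\item If $\R$ has changed, go to step 2. Otherwise return $\R$.
\end{enumerate}
\end{minipage}}
\end{center}

A set separates two states if it contains exactly one of them, so $\R$ is always an equivalence relation. By Theorem~\ref{thm:equiv}, $M_\tr$ is the set of states that match $(a,\mu)$ modulo $\R$. The next proposition shows that it is safe to split along this set.

\begin{proposition}
\label{prop:safe}
Let $\B\subseteq\R$ be a weak probabilistic bisimulation and let $s\mathrel{\B}t$. If $s$ matches $(a,\mu)$ modulo $\R$, then so does $t$.
\end{proposition}
\begin{myproof}[outline]
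Minimizing a potential $h$ over the classes of $\B$ gives a potential $g$, and inequality (ii) for $s$ and $g$ implies inequality (ii) for $t$ and $h$. The complete proof is in Appendix~\ref{app:decision}.
\end{myproof}

Every weak probabilistic bisimulation is contained in $\R$ initially and, by Proposition~\ref{prop:safe}, after each round. Moreover, the returned relation is itself a weak probabilistic bisimulation. To see this, let $s\mathrel{\R}t$ and $\tr=(s,a,\mu)\in D$. Then $s\in M_\tr$, since $s$ can take $\tr$ and stop. The last round removed no pair, so $t\in M_\tr$, that is, $t\weak{a}\mu'$ with $\mu\lift{\R}\mu'$. Hence \textsc{Quotient} returns the coarsest weak probabilistic bisimulation, and $\aut_1\approx\aut_2$ holds exactly when this relation contains the pair of start states.

\subsection{Complexity of the Procedure}

Every round but the last increases the number of classes, so there are at most $|S|$ rounds. A round decides $|S|\,|D|$ LP problems, each in polynomial time by Theorem~\ref{thm:size}. This proves the main theorem.

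\begin{theorem}[Hermanns and Turrini~\cite{HT12}]
Let $\aut_1$ and $\aut_2$ be PAs and let $N=\max\{|S_1\uplus S_2|,|D_1\uplus D_2|\}$. Whether $\aut_1\approx\aut_2$ is decidable in time polynomial in $N$.
\end{theorem}

\section{Concluding Remarks}
\label{sec:conclusion}

Weak probabilistic bisimilarity is decided by at most $N^3$ feasibility tests, each with at most $3N$ non-negative variables and $3N$ equations. The algorithm is in essence that of~\cite{HT12}. Its proof becomes short because only one property of arbitrary schedulers is needed, namely that they cannot increase the expected value of a potential. Theorem~\ref{thm:equiv} also certifies each test, by a determinate scheduler when the state matches and by a potential when it does not.

\appendix

\section{Proofs of the Results of Section~\ref{sec:lp}}
\label{app:lp}

We first extend the inequality that defines potentials from transitions to weak transitions.

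\begin{lemma}
\label{lem:super}
Let $h$ be a potential, let $s\weak{b}_A\nu$, and let $w,w\hat b\in W$. Then $h(s,w)\ge\nu^{w\hat b}\cdot h$.
\end{lemma}
\begin{myproof}
Consider the run that witnesses $s\weak{b}_A\nu$. Let $\alpha_n$ consist of its first $n$ steps, or of the whole run if that is shorter. Almost surely $\trace(\alpha_n)$ is $\eps$ or $\hat b$, so $Z_n=(\last(\alpha_n),\,w\,\trace(\alpha_n))$ is a vertex for every $n$.

Condition on $\alpha_n$ and on the next choice of the scheduler. If the run stops or has already stopped, then $Z_{n+1}=Z_n$. Otherwise the chosen transition gives a move $m$ with source $Z_n$, and $Z_{n+1}$ has distribution $\trg(m)$. In both cases the conditional expectation of $h(Z_{n+1})$ is at most $h(Z_n)$. Hence $\mathbb{E}[h(Z_n)]\le h(Z_0)=h(s,w)$ for all $n$.

The run is almost surely finite, so $Z_n$ is eventually constant, and its final value has distribution $\nu^{w\hat b}$. Since $h$ is bounded, $\mathbb{E}[h(Z_n)]$ tends to $\nu^{w\hat b}\cdot h$.
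\end{myproof}

\begin{result}[Theorem~\ref{thm:equiv}]
The following are equivalent: (i)~$t$ matches $(a,\mu)$ modulo $\R$; (ii)~$h(t,\eps)\ge\mu^\R\cdot h$ for every potential $h$; (iii)~$\LP(t,a,\mu,A,\R)$ has a solution. If they hold, then (i) is witnessed by a determinate scheduler.
\end{result}
\begin{myproof}
\textbf{(i)$\Rightarrow$(ii).}
Let $t\weak{a}_A\mu'$ with $\mu\lift{\R}\mu'$. Lemma~\ref{lem:super} and the stop moves give
\[
h(t,\eps)\;\ge\;\sum_s\mu'(s)\,h(s,\hat a)\;\ge\;\sum_s\mu'(s)\,h([s]_\R)\;=\;\mu^\R\cdot h .
\]

\noindent\textbf{(ii)$\Rightarrow$(iii).}
This is Farkas' lemma for $c_m=\trg(m)-\delta_{\src(m)}$ and $d=\mu^\R-\delta_{(t,\eps)}$.

\medskip
\noindent\textbf{(iii)$\Rightarrow$(i).}
Given a solution, let $f\in\mathbb{R}_{\ge0}^V$ be the common value of the two sides of~\eqref{eq:flow}. The right side shows that $f(\C)=\mu(\C)$ for each class $\C$, and that $f(v)=\sum_{m:\,\src(m)=v}x_m$ for each pair $v\in S\times W$.

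Define a determinate scheduler as follows. If $v=(\last(\alpha),\trace(\alpha))$ is a vertex with $f(v)>0$, pick a move $m$ with source $v$ with probability $x_m/f(v)$. Then take the transition of $m$, which lies in $A$, or stop if $m$ is a stop move. On all other fragments, stop.

Follow the run from $t$ through its pairs $(\last(\alpha),\trace(\alpha))$, adding a final step to $[s]_\R$ when the stop move of $s$ is picked. This is a Markov chain on $V$ that starts in $(t,\eps)$ and ends when it reaches a class or a pair $v$ with $f(v)=0$. Let $P$ be its transition matrix, with zero rows at the vertices where it ends. Since $x_m=0$ whenever $f(\src(m))=0$, we have $fP=\sum_m x_m\trg(m)$. The left side of~\eqref{eq:flow} therefore reads $f=\delta_{(t,\eps)}+fP$. Iterating gives $f=\sum_{k<n}\delta_{(t,\eps)}P^k+fP^n$ for all $n$, and so
\[
\sum_{k\ge0}\delta_{(t,\eps)}P^k\;\le\;f .
\]
In words, the expected number of visits to each vertex $v$ is at most $f(v)$.

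Consequently the chain has finite expected length, and it almost surely avoids the vertices with $f(v)=0$. So it almost surely ends in a class. Classes are entered only by stop moves, which leave $S\times\{\hat a\}$, so the run is almost surely finite with trace $\hat a$. Finally, the probability of ending in $\C$ is at most $f(\C)=\mu(\C)$. Both quantities sum to $1$ over the classes, hence they are equal for every $\C$. This is (i).
\end{myproof}

\begin{result}[Corollary~\ref{cor:hyper}]
There is $\rho\weak{a}_A\mu'$ with $\mu\lift{\R}\mu'$ if and only if \eqref{eq:flow}, with $\rho^\eps$ in place of $\delta_{(t,\eps)}$, has a non-negative solution.
\end{result}
\begin{myproof}
Given the hyper-transition, apply (i)$\Rightarrow$(ii) to each of its components $s\weak{a}_A\mu_s$ and average with weights $\rho(s)$. This gives $\rho^\eps\cdot h\ge\mu^\R\cdot h$ for every potential $h$, and Farkas' lemma gives a solution. Conversely, repeat the proof of (iii)$\Rightarrow$(i) with the chain started in $\rho^\eps$. The chain almost surely ends in a class, hence it does so from each $(s,\eps)$ with $\rho(s)>0$. The scheduler thus induces transitions $s\weak{a}_A\mu_s$ with $\sum_s\rho(s)\mu_s(\C)=\mu(\C)$ for every class $\C$.
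\end{myproof}

\section{Proof of the Result of Section~\ref{sec:decision}}
\label{app:decision}

\begin{result}[Proposition~\ref{prop:safe}]
Let $A=D$, let $\B\subseteq\R$ be a weak probabilistic bisimulation, and let $s\mathrel{\B}t$. If $s$ matches $(a,\mu)$ modulo $\R$, then so does $t$.
\end{result}
\begin{myproof}
Let $h$ be any potential, and define $g\le h$ by
\[
g(u,w)=\min\{h(u',w)\mid u'\mathrel{\B}u\},\qquad g(\C)=h(\C).
\]
We check that $g$ is a potential. Consider a move with source $(u,w)$, and choose $u'\mathrel{\B}u$ with $g(u,w)=h(u',w)$. If it is a stop move, then $w=\hat a$ and $h(u',\hat a)\ge h([u']_\R)=g([u]_\R)$, because $\B\subseteq\R$. If it is the move of a transition $(u,b,\nu)$, then the bisimulation provides $u'\weak{b}\eta$ with $\nu\lift{\B}\eta$, and
\[
h(u',w)\;\ge\;\eta^{w\hat b}\cdot h\;\ge\;\eta^{w\hat b}\cdot g\;=\;\nu^{w\hat b}\cdot g .
\]
The three steps use, in order, Lemma~\ref{lem:super}, the inequality $h\ge g$, and the fact that $g(\cdot,w\hat b)$ is constant on the classes of $\B$.

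So $g$ is a potential, and condition (ii) of Theorem~\ref{thm:equiv} for $s$ gives
\[
h(t,\eps)\;\ge\;g(s,\eps)\;\ge\;\mu^\R\cdot g\;=\;\mu^\R\cdot h .
\]
As $h$ was arbitrary, $t$ satisfies (ii), and therefore matches $(a,\mu)$ modulo $\R$.
\end{myproof}

\end{document}
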